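\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pr}{\mathbb P}

\title[Tritangents through limit square roots]{Lifting tropical tritangents to space sextics through limit square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto, Len, Markwig and Ren proved that a tropical tritangent to a generic smooth $(3,3)$-curve has $0$, $1$, $2$, $4$ or $8$ lifts, by solving lifting equations for $38$ local tangency types. We give a short proof of this theorem and its local multiplicities. We restrict the equation of the curve to the tritangent and ask for a square root. The resulting system has simple solutions over the residue field, even where the tropical curves overlap. A separate Galois argument shows that all eight lifts of a tritangent class have the same multiquadratic field of definition.
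\end{abstract}

\maketitle

\section{Introduction}

A smooth space sextic on a smooth quadric has $120$ tritangent planes, one for each odd theta characteristic. The count goes back to Clebsch and Coble; see \cite[Theorem 2.2]{HL}. If the curve has a smooth tropicalization, its tropical tritangents fall into $15$ classes, and each class receives eight classical ones \cite{HL,JL}. A class is usually infinite, so one asks which members lift, how often, and over which field.

For bitangents to plane quartics, these questions were answered in \cite{LM,CM,MPS}. For space sextics they were answered by Cueto, Len, Markwig and Ren \cite{CLMR}. Their proof lists $38$ local tangency types and lifts them one at a time, using tropical modifications and computer algebra. We replace the list by two short lemmas and need neither tool.

Let $\K$ be a Henselian field with a non-trivial real valuation and residue characteristic not $2$. Let $C\subseteq\pr^1\times\pr^1$ be a smooth curve defined over $\K$ by $f=\sum_{0\le i,j\le3}a_{ij}x^iy^j$. We assume that its tropicalization $\Gamma$ is smooth, that is, dual to a unimodular triangulation of $[0,3]^2$. Let $\Lambda$ be the tropicalization of a curve
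\[
\ell=y+m+nx+dxy,\qquad m,n,d\in\overline{\K}^*.
\]
It is \emph{tritangent} to $\Gamma$ if every component of $\Gamma\cap\Lambda$ has even stable intersection multiplicity. A \emph{lift} of $\Lambda$ is an $\ell$ with tropicalization $\Lambda$ that cuts out twice a divisor on $C$. Our main goal is the following result, which is \cite[Theorems 1.2 and 9.1]{CLMR}.

\begin{theorem}\label{thm:count}
Let $\Lambda$ be tritangent to $\Gamma$ and let $f$ be generic for $\Lambda$ (Definition~\ref{def:generic}). Then $\Lambda$ has $0$, $1$, $2$, $4$ or $8$ lifts. The number is $0$ if $\Lambda$ is overdetermined (Section~\ref{sec:local}). Otherwise it is the product of the local factors in Table~\ref{tab}.
\end{theorem}

No condition on edge lengths is needed, as was also deduced in \cite{CMR} from an analysis of whole classes. We do not reprove the enumeration of the $38$ types. Their labels serve only for comparison.

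\begin{table}[ht]
\centering\small
\begin{tabular}{|p{6.1cm}|c|p{6.1cm}|}
\hline
Feature of $\Lambda$ & Factor & Labels in \cite{CLMR}\\ \hline
odd tree with two leaves & 2 & (3a), (3c), (3aa), (3ac), (3cc), (3c$'$)\\
odd tree with three; four leaves & 4; 8 & (3f); (8)\\
touching point & 1 & (2a), (2a$'$)\\
obstruction inside an edge & 0 & (1), (2b), (1$'$)\\
obstruction at a vertex & 0 & (3bb), (3bb1), (3bb2), (7)\\
conic vertex, input side tangent & 1 & (4a), (6a)\\
conic vertex, input side not tangent & 2 & (4a), (5a), (6a)\\
quartic vertex at a vertex of $\Gamma$ & 1 & (5b), (6b)\\
quartic vertex inside an edge of $\Gamma$ & 0 & (4b)\\
the three $4$-valent vertices in \eqref{eq:three} & 1; 2; 1 & (4a$'$), (6a$'$); (4a$'$); (4b$'$), (6b$'$)\\ \hline
\end{tabular}
\smallskip
\caption{Local factors. Types (3d) and (3h) combine two features and have factor $2$ (Remark~\ref{rm:conics}). Types (3ab), (3cb) and (3a$'$) make $\Lambda$ overdetermined or obstructed.}\label{tab}
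\end{table}

Genericity cannot simply be read as Zariski genericity. For some $\Gamma$, no $f$ satisfies the hypothesis of \cite{CLMR}, and the product formula fails for every $f$ (Example~\ref{ex}). The list of possible counts is unaffected.

\begin{theorem}\label{thm:zariski}
Suppose the initial forms of the $a_{ij}$ avoid a certain hypersurface depending only on $\Gamma$. Then $f$ is generic for every tritangent $\Lambda$ outside one explicit family, whose members have at most one lift. In particular, every $\Lambda$ has $0$, $1$, $2$, $4$ or $8$ lifts.
\end{theorem}

The fields of definition of the tritangents require no genericity at all.

\begin{theorem}\label{thm:field}
Consider a smooth space sextic over $\K$ on a smooth quadric, with smooth tropicalization in $\pr^3$ or in $\pr^1\times\pr^1$. The eight lifts of a tritangent class all have the same field of definition $\LL$. It is Galois over $\K$ with group $(\ZZ/2\ZZ)^r$, $r\le3$. Thus a class has either $0$ or $8$ lifts over $\K$.
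\end{theorem}

Real closed valued fields are Henselian, so this contains \cite[Theorem 1.4]{CLMR}. It also proves \cite[Conjecture 12.6]{CLMR} for real valuations. Our last statement is \cite[Theorems 1.3 and 9.4]{CLMR}.

\begin{theorem}\label{thm:points}
All lifts of $\Lambda$ have the same multiquadratic field of definition $\LL$. Suppose $f$ is generic for $\Lambda$ and $\Gamma$ satisfies the length conditions of \cite[Remark 2.10]{CLMR}. Then the tangency points are defined over $\LL$, unless a vertex of $\Lambda$ has stable intersection multiplicity four. In that case they are defined over an extension of $\LL$ of degree at most two.
\end{theorem}

Our method is to solve $f|_{V(\ell)}=H^2$ for $\ell$ and a binary cubic $H$, without naming the tangency points. The reduction of $H$ falls into pieces whose signs can be chosen independently, and these signs give the factors $2$, $4$ and $8$ of the overlaps. This mechanism comes from the limit roots of Cornalba \cite{Cor} and Caporaso, Casagrande and Cornalba \cite{CCC}. The local tangency conditions and the use of Hensel's lemma go back to Len and Markwig \cite{LM}. Theorem~\ref{thm:field} rests on the description of two-torsion by Jensen and Len \cite{JL}. Sharif \cite{Sha} studied rationality of theta characteristics on totally degenerate curves over local fields.

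Sections~\ref{sec:prelim} and~\ref{sec:local} set up and solve the local conditions. Sections~\ref{sec:tri} and~\ref{sec:four} prove Theorem~\ref{thm:count}. Section~\ref{sec:arith} proves Theorems~\ref{thm:field} and~\ref{thm:points}, and Section~\ref{sec:gen} proves Theorem~\ref{thm:zariski}.

\section{Preliminaries: weights and initial forms}\label{sec:prelim}

Outside Section~\ref{sec:arith} we replace $\K$ by the completion of its algebraic closure. Let $R$ be its valuation ring and $k$ its residue field. A splitting of the valuation gives each $a\in\K^*$ an initial form $\bar a\in k^*$, and we put $\bar\ell=(\bar m,\bar n,\bar d)$. We tropicalize with $\log|\cdot|$. For $P\in\RR^2$, we write $P^\vee$ for the dual cell in the triangulation and $f_P,\ell_P$ for the initial forms at $P$. We use the symmetries of the square freely.

The \emph{edges} of $\Lambda$ are its legs $W,E,S,N$, named by compass direction, and in the trivalent case a middle edge $M$. We take $M$ of slope one. It joins the vertex $v_0$ of $W,S$ to the vertex $v_1$ of $E,N$.

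Let $e$ be a direction in $\Lambda$ at a point $P$. According as $e$ points west, east, south, north, southwest or northeast, put
\[
w_e(i,j)=i,\quad 3-i,\quad j,\quad 3-j,\quad i+j,\quad 6-i-j.
\]
The \emph{weight} $w(e)$ is the minimum of $w_e$ on $P^\vee$. The number $\mu_P=6-\sum_e w(e)$ is the mixed area of the two cells dual to $P$, so it is the stable intersection multiplicity at $P$.

Call $P\in\Lambda$ \emph{special} if it is a vertex of $\Lambda$ or $\mu_P>0$. The special points cut $\Lambda$ into open \emph{segments}. The dual cell is constant on a segment, so each segment lies in $\Gamma$ or misses it. The weight of an oriented segment is the sum of the $\mu_P$ beyond it, and its two weights add up to $6$. We call the segment \emph{odd} or \emph{even} according to their parity. Odd segments are bounded. Since $\Lambda$ is tritangent,
\begin{equation}\label{eq:odd}
\text{every odd segment lies in }\Gamma.
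\end{equation}
If $o_P$ odd segments end at $P$, put $\rho_P=(\mu_P-o_P)/2\in\ZZ$. Then
\begin{equation}\label{eq:sum}
\#\{\text{odd segments}\}+\sum_P\rho_P=3.
\end{equation}

For $P$ inside an edge $e$, the form $\ell_P$ is a binomial. Let $\lambda_e$ be the ratio of its coefficients:
\[
(\lambda_W,\lambda_S,\lambda_M,\lambda_N,\lambda_E)=(\bar m,\ \bar m/\bar n,\ \bar n,\ \bar d,\ \bar n/\bar d).
\]
At a trivalent vertex $v$ we use one homogeneous coordinate $X_e$ for each direction, and write
\[
f_v=\sum_{u\in v^\vee}\bar a_u\prod_eX_e^{w_e(u)-w(e)}.
\]
This form has degree $\mu_v$ and is divisible by no $X_e$. Its restriction to the \emph{side} $X_e=0$ is a binomial if the segment in direction $e$ lies in $\Gamma$, and a monomial otherwise. The curve $\ell_v=0$ is a line, which meets each side at a point recording $\lambda_e$.

In both situations, restricting $f_P$ to $\ell_P=0$ gives a binary form $g_P$ of degree $\mu_P$.

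\section{Combinatorics of the local conditions}\label{sec:local}

We will use repeatedly that a binomial is not a square, since $\operatorname{char}k\ne2$.

\begin{lemma}\label{lm:edge}
Let $P$ be a special point inside an edge $e$. Then one of the following holds.
\begin{enumerate}[(i)]
\item We have $\mu_P=1$, and $P$ separates an odd segment from one that misses $\Gamma$.
\item Both adjacent segments miss $\Gamma$, $\mu_P=2$, and $P^\vee$ has three vertices $u,u',u''$, ordered by $w_e$. Here $g_P$ is a square for exactly one value of $\lambda_e$, of the form $\pm(\bar a_{u'}^2/4\bar a_u\bar a_{u''})^{\pm1}$.
\item Both adjacent segments miss $\Gamma$, and $g_P$ is never a square.
\end{enumerate}
\end{lemma}

\begin{proof}
If an adjacent segment lies in $\Gamma$, then $P^\vee$ is a unimodular triangle with a side perpendicular to $e$. With \eqref{eq:odd} this gives (i). Otherwise $g_P$ is a binomial, or a trinomial with exponents $0<r<\mu_P$, where $\gcd(r,\mu_P)=1$ by unimodularity. If the trinomial is $h^2$, then $r$ is the least positive exponent of $h$. So $r\le\mu_P/2$, and symmetrically $r\ge\mu_P/2$. Hence $\mu_P=2$. As $2u'-u-u''$ is primitive, the discriminant is linear in $\lambda_e$ up to a monomial factor, with the stated root.
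\end{proof}

In particular, \emph{an even segment in $\Gamma$ is a whole edge of $\Lambda$}. In case (ii) we call $P$ a \emph{touching point}, and in case (iii) an \emph{obstruction}.

A \emph{pin} is a touching point or an odd segment. Each pin prescribes a value of $\lambda_e$ for its edge. For an odd segment with cell $\{u,u'\}$, this is the value $(\bar a_u/\bar a_{u'})^{\pm1}$ that makes $\ell_P$ divide $f_P$ along it.

Now let $v$ be a trivalent vertex. If $\mu_v=0$, then $v\notin\Gamma$ and $o_v=0$. If $\mu_v=1$, then $o_v$ is $1$ or $3$, and in the latter case we call $v$ a \emph{tripod}.

\begin{lemma}\label{lm:vertex}
If $\mu=\mu_v\ge2$, then $v$ is of one of the following kinds.
\begin{enumerate}[(i)]
\item An \emph{obstruction}: $o_v=1$, and $g_v$ is never $X_e$ times a square, where $e$ is the odd direction.
\item A \emph{conic vertex}: $o_v=0$ and $f_v$ is a smooth conic.
\item A \emph{quartic vertex}: $o_v=0$ and, up to symmetry, $v=v_0$ and $f_v=a+by+b'xy^2+cxy^3$ with $ac\ne0=bb'$.
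\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the side $Z=0$ is odd. It carries two monomials of $f_v$, and the third is linear in $Z$ by unimodularity. No coordinate divides $f_v$, so up to swapping $X$ and $Y$,
\[
f_v=X^{\mu-1}(aX+bY)+cY^{\mu-1}Z.
\]
The other sides carry monomials, so $o_v=1$. If $Z$ divides $g_v$, then $\ell_v$ is a line $Z=\tau(aX+bY)$, and $g_v/Z$ is a binomial. This gives (i).

If $o_v=0$, then $\mu$ is even. For $\mu=2$, the conic is smooth because a polynomial supported on a unimodular simplex is irreducible. Let $\mu\in\{4,6\}$. The cell touches all three sides of the triangle of monomials of degree $\mu$. If it contained no corner, its normalized area would be
\[
\frac{p_1p_2p_3+(\mu-p_1)(\mu-p_2)(\mu-p_3)}{\mu}\ge\frac{2(\mu-1)^{3/2}}{\mu}>1
\]
for some integers $0<p_i<\mu$. So it contains a primitive segment from a corner to the opposite side, say from $Z^\mu$ to $XY^{\mu-1}$. The exponents of the two leg coordinates vary by at most $3$. Hence $\mu=4$ and $Z$ belongs to $M$. Unimodularity leaves only $y$ and $xy^2$ for a third monomial.
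\end{proof}

Assume now that $\Lambda$ has no obstruction. Then odd segments meet only at tripods, so they form \emph{odd trees} with two, three or four leaves. For trivalent $\Lambda$, the \emph{local conditions} on $\bar\ell$ are that every pin is obeyed and that $g_v$ is a square at each conic or quartic vertex.

\begin{lemma}\label{lm:solve}
\begin{enumerate}[(i)]
\item At a conic vertex, fix a point on a side and off the conic. Apart from that side, there is one tangent line through the point if the side is tangent to the conic, and there are two otherwise.
\item At a quartic vertex, exactly one $\ell_v$ makes $g_v$ a square if $(b,b')\ne(0,0)$, and none does otherwise.
\end{enumerate}
All these solutions are simple, that is, they have no non-trivial deformation over $k[\varepsilon]/(\varepsilon^2)$.
\end{lemma}

\begin{proof}
In (i), the pencil of lines through the point meets the dual conic transversally. In (ii), put $x=-(y+\bar m)/\bar n$. The equation $g_v=a(1+q_1y+q_2y^2)^2$ reads
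\[
b=2aq_1,\quad -b'\bar m=a\bar n(q_1^2+2q_2),\quad -b'-c\bar m=2a\bar nq_1q_2,\quad -c=a\bar nq_2^2.
\]
This is inconsistent if $b=b'=0$. Otherwise, successive substitution gives, also over $k[\varepsilon]/(\varepsilon^2)$,
\begin{equation}\label{eq:quartic}
(\bar m,\bar n)=\Bigl(-\frac{8a}{b},-\frac{64a^3c}{b^4}\Bigr)\ \text{ if }b\ne0,\qquad
(\bar m,\bar n)=\Bigl(-\frac{b'}{c},-\frac{b'^4}{4ac^3}\Bigr)\ \text{ if }b'\ne0.\qedhere
\end{equation}
\end{proof}

For trivalent $\Lambda$, let $\varphi_i\ge0$ be $\rho_{v_i}$ plus the number of pins on the two legs at $v_i$. Let $p$ be the number of pins on $M$. By \eqref{eq:sum}, $\varphi_0+p+\varphi_1=3$. We call $\Lambda$ \emph{overdetermined} if some edge has two pins, or if $\Lambda$ is trivalent and some $\varphi_i$ is zero.

For any other trivalent $\Lambda$, the triple $(\varphi_0,p,\varphi_1)$ is $(1,1,1)$ or, up to symmetry, $(2,0,1)$. The local conditions are then solved in two steps.
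\begin{enumerate}
\item \emph{Find $\lambda_M$.} If $p=1$, the pin on $M$ gives it. If $\varphi_0=2$, then at $v_0$ we have two pinned legs, or a pinned leg and a conic vertex, or a quartic vertex. We solve for $\ell_{v_0}$, which gives $\lambda_M$.
\item \emph{Treat each $v_i$ with $\varphi_i=1$.} Here we have one pinned leg, or a tripod, or a conic vertex. The three pins of a tripod just say that $\ell_{v_i}$ is proportional to $f_{v_i}$. In each case we solve for $\ell_{v_i}$ from $\lambda_M$.
\end{enumerate}
Each conic vertex is thus solved by Lemma~\ref{lm:solve}(i) from one side, which we call its \emph{input}.

\begin{definition}\label{def:generic}
We say that $f$ is \emph{generic for} $\Lambda$ if $\Lambda$ has an obstruction or the following hold.
\begin{enumerate}[(G1)]
\item Two pins on one edge prescribe different values.
\item If some $\varphi_i$ is zero, the local conditions have no solution.
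\item If $\Lambda$ is not overdetermined, no solution at a vertex, in the steps above or in Section~\ref{sec:four}, gives $\ell_v$ a zero coefficient. Moreover, no value found for $\lambda_M$ makes $\ell_P$ divide $f_P$ along an even segment of $M$.
\end{enumerate}
\end{definition}

The last condition keeps every input point off its conic. Indeed, otherwise the input edge would start with an even segment in $\Gamma$. It would then be all of $M$, with $\ell_P$ dividing $f_P$ along it. So the local conditions have only simple solutions, and their number is the product of the vertex factors in Table~\ref{tab}.

\begin{remark}
Conditions (G1) and (G2) are items (iii) and (iv) of \cite[Definition 2.9]{CLMR}, where we allow the tangency at a vertex to lie on a side. Inequalities as in (G3) are not listed there, but are drawn from genericity in the proofs; see \cite[Propositions 4.3, 6.7, 7.2 and Theorem 7.8]{CLMR}. Some such hypothesis is needed for the table, because a solution with a zero coefficient is lost from the count.
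\end{remark}

\begin{remark}\label{rm:conics}
Up to permutation, a conic vertex has monomials $\{Z^2,XY\}$, $\{XY,YZ,ZX\}$ or $\{Z^2,XY,XZ\}$. These are the shapes (4a), (5a) and (6a). An input leg has weight $2$, so its coordinate has degree at most one in $f_v$, and its side carries a single monomial. That side is therefore tangent, except for (5a). An input edge inside $\Gamma$ carries a binomial and gives the factor $2$. Types (3h) and (3d) have $M$ even and inside $\Gamma$. Each consists of a conic vertex with a leg as input, followed by a second conic vertex or an odd segment. Both have factor $1\cdot2$.
\end{remark}

\section{Lifting multiplicities: the trivalent case}\label{sec:tri}

Let $\Lambda$ be trivalent, so that $|md|<|n|$. On $V(\ell)\cong\pr^1$, with coordinate $x$, consider the linear forms
\[
z_W=x,\qquad z_E=1,\qquad z_S=m+nx,\qquad z_N=1+dx.
\]
Since $y=-z_S/z_N$, the curve $C$ cuts out the binary sextic
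\begin{equation}\label{eq:G}
G=\sum_{i,j}(-1)^ja_{ij}\,z_W^iz_E^{3-i}z_S^jz_N^{3-j}.
\end{equation}
Each lift of $\Lambda$ thus corresponds to two pairs $(\ell,\pm H)$, where $H$ is a cubic with $G=H^2$.

\subsection{The limit system}

The zeros of the four forms span a tree in the Berkovich line, which tropicalization identifies with $\Lambda$. So each $P\in\Lambda$ gives a multiplicative norm $|\cdot|_P$ on $\K[x]$. If the legs $q,q'$ end in different directions from $P$, this is a Gauss norm in $z_q,z_{q'}$, and the values $|z_q|_P$ depend only on $\Lambda$. The forms $z_q$ vanishing beyond a direction $e$ have proportional initial forms at $P$. We denote any one of these by $z_e$.

Let $\nu(P)$ be the largest norm of a term of \eqref{eq:G}. It is attained by the terms in $P^\vee$, and the term $u$ has $w_e(u)$ zeros beyond $e$. Hence, for any non-zero sextic $F$,
\begin{equation}\label{eq:slope}
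\text{the slope of }\log(|F|/\nu)\text{ along }e\text{ is }w(e)-\#\{\text{zeros of }F\text{ beyond }e\}.
\end{equation}

Let $D\in\{3,6\}$ and put $\kappa(e)=Dw(e)/6$. A form $F$ of degree $D$ is \emph{integral} if $|F|_P\le\nu(P)^{D/6}$ at all special $P$. Its \emph{reduction} is the tuple $(F_P)$, where $F_P$ is the initial form of $F$ at $P$ if equality holds, and $0$ otherwise. For example, $G$ is integral, and up to a non-zero scalar
\begin{equation}\label{eq:GP}
G_P=g_P\prod_ez_e^{w(e)}.
\end{equation}
Expanding $F$ in $z_q,z_{q'}$ and applying \eqref{eq:slope} to each term, or its square, shows that every reduction has two properties.
\begin{enumerate}[(R1)]
\item The form $F_P$ is divisible by $z_e^{\lceil\kappa(e)\rceil}$ for each direction $e$ at $P$.
\item Let $e$ be a segment from $P$ to $Q$ with $\kappa=\kappa(e)\in\ZZ$. Let $q$ end beyond $Q$ and $q'$ behind $P$. Then $z_q^\kappa z_{q'}^{D-\kappa}$ has the same coefficient in $F_P$ and $F_Q$. We call it the \emph{value} on $e$.
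\end{enumerate}
Let $V_D$ be the space of all tuples of degree $D$ forms over $k$ with these properties. Its linear equations depend regularly on $\bar\ell$. The \emph{limit system} is
\begin{equation}\label{eq:limit}
\bar\ell\in(k^*)^3,\qquad (H_P)\in V_3,\qquad G_P=H_P^2\ \text{ for all special }P.
\end{equation}

\begin{lemma}\label{lm:basis}
The space $V_D$ has dimension $D+1$ and is spanned by reductions of integral monomials in the $z_q$.
\end{lemma}

\begin{proof}
Each special point contributes $D+1$ unknowns, and each bounded segment imposes at most $D+1$ conditions. As $\Lambda$ is a tree, $\dim V_D\ge D+1$.

Fix $P$ and integers $r_e\ge\kappa(e)$ with sum $D$, one for each direction at $P$. There is a monomial with $r_e$ zeros beyond each $e$, and at least $\kappa(e')$ zeros beyond every segment $e'$ pointing away from $P$. Indeed, weights decrease as we move away, so the only issue is sharing the zeros between two branches at a vertex $v$. This could fail only if both branches were odd and $\mu_v=0$, which contradicts \eqref{eq:odd}.

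Scale this monomial to have norm $\nu(P)^{D/6}$ at $P$. By \eqref{eq:slope} it is integral. Its reduction at $P$ is a non-zero multiple of $\prod z_e^{r_e}$, and its reduction vanishes beyond $e$ whenever $r_e>\kappa(e)$.

Given a tuple in $V_D$, subtract such reductions to clear it at one special point, and proceed outward. On reaching $P$, let $e$ be the direction pointing back. By (R1) and (R2), $F_P$ is divisible by a power of $z_e$ greater than $\kappa(e)$. So it can be cleared without disturbing the earlier points. Hence the reductions span $V_D$. Forms with independent reductions are independent, so $\dim V_D\le D+1$.
\end{proof}

\begin{proposition}\label{pr:hensel}
Every pair $(\ell,H)$ with $G=H^2$ reduces to a solution of \eqref{eq:limit}. Every simple solution of \eqref{eq:limit} is the reduction of exactly one such pair.
\end{proposition}

\begin{proof}
If $G=H^2$, then $H$ is integral, which gives the first claim. Now fix a simple solution. Choose four integral monomials $B_i$ reducing to a basis of $V_3$ there. For every $\ell$ with the given $\bar\ell$, they form an $R$-basis of the integral cubics. Write $H=\sum h_iB_i$, and write $m,n,d$ as fixed scalars times unknown units.

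Changes of basis among the $z_q$ involve only the determinants $1,m,n,d,n-md$, whose absolute values are fixed. So the normalized coefficients of $G-H^2$ at the special points are polynomials over $R$ in the $h_i$, the three units, their inverses and $(1-md/n)^{-1}$. Choose seven of these coefficients that reduce to coordinates on $V_6$ at our solution. They vanish only if $G-H^2=0$, because a non-zero sextic has a multiple with non-zero reduction.

The tuple $(G_P-H_P^2)$ satisfies the equations of $V_6$ identically and vanishes at our solution. So its derivatives there lie in $V_6$. Simplicity therefore implies that the seven equations in seven unknowns have invertible Jacobian over $k$. Hensel's lemma finishes the proof.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:count} for trivalent $\Lambda$]
By \eqref{eq:GP} and (R1), a solution of \eqref{eq:limit} makes each $g_P$ equal to a square times $\prod_{e\text{ odd}}z_e$. Divisibility by $z_e$ says that the pin $e$ is obeyed. So $\Lambda$ has no obstruction and $\bar\ell$ satisfies the local conditions. By (G1) and (G2), we may assume that $\Lambda$ is not overdetermined.

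Conversely, let $\bar\ell$ satisfy the local conditions. Then every $G_P$ is a square, and its square roots satisfy (R1). At a tripod we have $G_P=0$, and (R1) alone forces $H_P=0$.

We claim that $G_P\ne0$ elsewhere. Otherwise $P$ is a vertex $v_i$ with $f_P$ proportional to $\ell_P$ and $o_P=1$. Its two even segments lie in $\Gamma$, so they are whole edges. If both are legs, then $\varphi_i=0$. If one is $M$, then (G3) fails. This proves the claim. Likewise, the value of $G$ on a bounded even segment is non-zero. This is clear off $\Gamma$, and in $\Gamma$ it is (G3).

Hence (R2) says exactly that the sign of $H_P$ determines the sign of $H_Q$ across each bounded even segment. Deleting the odd segments leaves $1+\#\{\text{odd segments}\}$ pieces of $\Lambda$. Each piece other than a tripod has one free sign. Up to a global sign, the number of tuples $(H_P)$ is thus
\[
2^{\#\{\text{odd segments}\}-\#\{\text{tripods}\}}.
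\]
This is a factor $2^r$ for each odd tree with $r+1$ leaves.

All these solutions are simple. A first-order deformation still satisfies the local conditions, so it fixes $\bar\ell$. It then fixes each $H_P$, which is a square root of a non-zero form or is forced to vanish. Proposition~\ref{pr:hensel} now gives the product formula. By \eqref{eq:sum}, the product contains at most three factors $2$.
\end{proof}

\section{Lifting multiplicities: the $4$-valent case}\label{sec:four}

Let $\Lambda$ have a single vertex $v$. Normalize so that $v=(0,0)$ and $\max|a_{ij}|=1$. Let $[i_0,i_1]\times[j_0,j_1]$ be the bounding box of $v^\vee$. The horizontal weights at $v$ are $i_0$ and $3-i_1$.

If $i_0=i_1$, one of them is odd, so both horizontal segments at $v$ lie in $\Gamma$. The even one is a whole leg, of weight $0$. The other leg has weight $3$, so it carries two pins or an obstruction. If $i_0<i_1$, at most one horizontal segment at $v$ lies in $\Gamma$, and then $i_1-i_0=1$. By \eqref{eq:odd}, both weights are even, so they are $\{0,2\}$ or $\{0,0\}$.

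The same holds vertically, so after reflections $i_0=j_0=0$. No cell has bounding box $[0,3]^2$, because it would contain a corner, say $(0,0)$, and $|9-ij|\ne1$ for $0\le i,j\le3$. A leg of weight $2$ starts outside $\Gamma$. So if $i_1j_1\ne0$, then up to symmetry $f_v$ is
\begin{equation}\label{eq:three}
a+bx+cy\quad(bc\ne0),\qquad a+cxy\quad(ac\ne0),\qquad\text{or}\qquad a+by+cxy^3\quad(ac\ne0).
\end{equation}
In the absence of obstructions, $E$ has one pin. So does $N$ in the first two cases, and there are no other pins.

\begin{proof}[Proof of Theorem~\ref{thm:count} for $4$-valent $\Lambda$]
The initial curve $\ell_v=0$ may be reducible. We therefore take a square root of the smoothing parameter of its node, as for spin curves \cite{Cor}. Write
\[
\ell/d=(x-\alpha)(y-\beta)-\delta^2,\qquad x=\alpha+s^2,\quad y=\beta+t^2,\quad st=\delta,
\]
where $\delta\in R$ and $\alpha$, $\beta$, $\alpha\beta-\delta^2$ are units. Put $\zeta_r=s^r$ for $r\ge0$ and $\zeta_r=t^{-r}$ for $r\le0$. In $\K[s,t]/(st-\delta)$ we have $f=\sum_{|r|\le3}g_r\zeta_{2r}$. Consider the seven equations
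\[
f=H^2,\qquad H=h_3\zeta_3+h_1\zeta_1+h_{-1}\zeta_{-1}+h_{-3}\zeta_{-3}.
\]
They are solvable exactly when $\ell$ is tritangent, and then there are four solutions $(\delta,H)$. For $\delta\ne0$, this holds because $s^3H$ is an arbitrary cubic in $x$. For $\delta=0$, it holds because each of the two rulings must cut out the node plus a double point.

Let $\gamma_r$ be the least log-concave majorant of the numbers $\max_j|a_{rj}|$ for $r\ge0$ and $\max_i|a_{i,-r}|$ for $r\le0$. It equals $1$ exactly on $[-j_1,i_1]$. Its intervals of log-linearity correspond to the special points of $\Lambda$. We have $|g_r|\le\gamma_r$. The Gauss norms with $|s|\ge1$ or $|t|\ge1$ then give $|h_r|^2\le\gamma_r$.

After rescaling by these bounds, the seven equations have coefficients in $R$. A product $h_rh_{r'}$ survives reduction only if $r,r'$ lie in one interval. So the reduced system consists of the truncations of $f=H^2$ to these intervals. We now work over $k$ and drop the bars.

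At a point $P$ inside $E$, the truncation of $f$ is $f_P(s^2,\beta)$, and similarly on $N$. Thus a solution obeys all pins and excludes obstructions. By (G1) we are left with \eqref{eq:three}. The pin on $E$ fixes $\beta$ as a simple root. Given $h_1$, it leaves one simple value of $h_3$ at a touching point, where $2h_1h_3=g_2$. It leaves two for an odd segment, where $h_3^2=g_3\ne0$. The same holds for $N$, $\alpha$ and $h_{-3}$. It remains to solve the truncation at $v$.

For $f_v=a+bx+cy$, it reads
\begin{equation}\label{eq:first}
h_1^2=b,\qquad h_{-1}^2=c,\qquad 2h_1h_{-1}\delta=a+b\alpha+c\beta,
\end{equation}
and has four simple solutions. For $f_v=a+cxy$, it reads
\begin{equation}\label{eq:second}
h_1^2=c\beta,\qquad h_{-1}^2=c\alpha,\qquad 2h_1h_{-1}\delta=a+c\alpha\beta+c\delta^2.
\end{equation}
The last equation becomes $(c\delta-h_1h_{-1})^2=-ac$, so there are eight simple solutions.

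For $f_v=a+by+cxy^3$, we get $h_1^2=c\beta^3$ and, after multiplying by $t^2$,
\[
(y-\beta)(a+by)+cy^3(\alpha y+\delta^2-\alpha\beta)=Q^2,\qquad Q=h_1\delta+h_{-1}(y-\beta)+h_{-3}(y-\beta)^2.
\]
Take $\alpha$ and the quadratic $Q$ as unknowns, with $\delta=Q(\beta)/h_1$. The two sides then agree at $y=\beta$, so we may ignore the coefficient of $y^3$. The coefficients of $1,y,y^2$ give $Q=q_0(1+q_1y+q_2y^2)$ with
\begin{equation}\label{eq:third}
q_0^2=-a\beta,\qquad q_1=\tfrac12(b/a-1/\beta),\qquad q_2=-\tfrac18(b/a+1/\beta)^2.
\end{equation}
The coefficient of $y^4$ gives $c\alpha=q_0^2q_2^2$. So there are four simple solutions, and they satisfy $c(\delta^2-\alpha\beta)=2q_0^2q_1q_2$.

By (G3), all solutions found have $\alpha(\alpha\beta-\delta^2)\ne0$. Each lifts uniquely by Hensel's lemma. Dividing by four gives the vertex factors $1$, $2$ and $1$.
\end{proof}

\section{Arithmetic considerations}\label{sec:arith}

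We return to the original field $\K$. Let $\Sigma$ be the minimal skeleton of the curve over the completed algebraic closure. As in \cite{HL} and \cite[Section 2]{CLMR}, tritangent classes are indexed by the effective theta characteristics of $\Sigma$. We use three published facts.
\begin{enumerate}[(F1)]
\item A curve with smooth tropicalization is a Mumford curve, and tropicalization embeds $\Sigma$ isometrically \cite{Jel}.
\item Each effective theta characteristic of $\Sigma$ is the specialization of exactly eight odd theta characteristics of the curve \cite[Theorem 1.1]{JL}.
\item Let $T$ be the group of two-torsion classes that specialize to zero. Their \'etale double covers restrict to topological covers of $\Sigma$, and this identifies $T$ with $H^1(\Sigma,\ZZ/2\ZZ)$ \cite[Section 5]{JL}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Theta characteristics form an \'etale $\K$-scheme, so all tritangents are defined over the separable closure. Since $\K$ is Henselian, its absolute Galois group acts by isometries. It therefore preserves tropicalization, and by (F1) it fixes $\Sigma$ pointwise. Hence it preserves each fiber of the specialization map, and by (F3) it acts trivially on $T$.

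A fiber is a torsor under $T$. So $\chi(\sigma)=\sigma\theta-\theta\in T$ does not depend on the choice of $\theta$ in the fiber, and $\chi$ is a homomorphism. Every $\theta$ in the fiber has stabilizer $\ker\chi$. The image of $\chi$ is an elementary abelian $2$-group. It acts freely on the eight odd members given by (F2), so its order is at most $8$.
\end{proof}

The length conditions in Theorem~\ref{thm:points} concern odd trees. With three leaves, the shortest arm must be unique. With four leaves, let the arms have lengths $L_1,L_2$ at $v_0$ and $L_4,L_5$ at $v_1$, and let $M$ have length $L_3$. Up to symmetry, we must have $L_1<L_2,L_4,L_5$, and $\min\{L_1+L_3,L_4,L_5\}$ must be attained once.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Let $\ell,\ell'$ be lifts of $\Lambda$. The function $\log|\ell'/\ell|$ on $\Sigma$ has even divisor, so its edges of odd slope form a cycle modulo $2$. It vanishes outside the tree $\Lambda$, so this cycle is empty. Half of the function thus has integer slopes, and the two theta characteristics have the same specialization. Theorem~\ref{thm:field} gives the first claim.

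The divisor of tangency points is defined over $\LL$, and the Galois group preserves tropicalization. So it suffices to show that the three points have distinct tropicalizations, apart from two belonging to a vertex with $\mu_v=4$. For $4$-valent $\Lambda$ this is immediate: the Newton polygon of $H$ puts exactly one point on each pinned leg.

Let $\Lambda$ be trivalent. On a bounded even segment $e$, the value of $H$ is non-zero, so $|H|^2=\nu$. By \eqref{eq:slope}, exactly $w(e)/2$ tangency points lie beyond $e$. Cut $\Lambda$ at these segments. A piece with a single special point $P$ then carries $\rho_P$ points. An odd tree with $r+1$ leaves carries $r$ points. We separate the latter by the chip-firing argument of \cite{LM} and \cite[Proposition 3.8]{CLMR}.

Put $\psi=\log(\nu/|H|^2)$. At a leaf $P$ we have $H_P\ne0$ and $\rho_P=0$. So $\psi$ vanishes there and enters the tree with slope $1$. The slope drops by $2$ at each tangency point. Hence $\psi\le L$ at the inner end of an arm of length $L$, with equality exactly when the open arm has no point. With three leaves, some arm is empty, so the two longer arms carry one point each.

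With four leaves, $\psi(v_0)\le L_1<L_2$, so arm $2$ carries a point. The function leaves $v_0$ along $M$ with slope $3-2r$, where $r\ge1$ counts the points on the closed arms $1$ and $2$. Thus $\psi(v_1)\le L_1+L_3$, with equality exactly when no second point precedes $v_1$. Two points remain for the three directions at $v_1$. So $\psi(v_1)=\min\{L_1+L_3,L_4,L_5\}$, and they lie in the two directions that do not attain the minimum. Neither is on arm $2$, since $r\ge2$ would give $\psi(v_1)<L_1$.
\end{proof}

\section{Curves with general coefficients}\label{sec:gen}

Call $\Lambda$ \emph{exceptional} if, up to symmetry, its legs $W,S$ meet at a vertex with cell $\{(2,3),(3,2)\}$ and have touching points with cells
\[
\{(0,0),(1,1),(2,3)\}\qquad\text{and}\qquad\{(0,0),(1,1),(3,2)\}.
\]
This is the family in Theorem~\ref{thm:zariski}.

Only finitely many systems of local conditions arise from $\Gamma$, and (G1)--(G3) are constructible conditions. To check them, we may therefore take the $\bar a_{ij}$ algebraically independent over $k$. We assume that $\Lambda$ has no obstruction. Weights decrease along an edge, so Lemma~\ref{lm:edge} gives the following.
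\begin{itemize}
\item[$(*)$] The value of a pin involves a coefficient absent from all earlier pins on its edge. If the edge starts with an even segment, this coefficient can be taken outside the cell of the starting vertex.
\end{itemize}

\begin{lemma}\label{lm:trans}
Suppose each edge has at most one pin, $\varphi_0=2$, and $M$ starts at $v_0$ with an even segment. Then all cells on $M\cup\{v_1\}$ lie in $\{i+j\ge4\}$. Every value of $\lambda_M$ allowed by $v_0$ and its legs is transcendental over $k_0=k(\bar a_{ij}:i+j\ge4)$.
\end{lemma}

\begin{proof}
The first segment of $M$ has weight $2\varphi_0=4$ towards $v_0$, which gives the first claim. At a quartic vertex, the second follows from \eqref{eq:quartic}, where $a=\bar a_{00}$.

Suppose $v_0$ is a conic vertex and $W$ is pinned. Then $v_0^\vee\subseteq\{i\ge2\}$, whereas $\lambda_W$ involves a coefficient with $i\le1$ and $i+j\le3$. As $\lambda_W$ is algebraic over $\lambda_M$ and the coefficients of $f_{v_0}$, the claim follows.

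Suppose both legs are pinned, so that $\lambda_M=\lambda_W/\lambda_S$ is a monomial. If $W$ starts with an odd segment, its cell is $\{(1,2),(1,3)\}$. Then $\lambda_S$ involves a coefficient with $j\le1$ and $i+j\le3$, which cannot cancel. The same applies to $S$. Otherwise $v_0^\vee=\{(2,2)\}$, and the indices with $i+j\le3$ that have odd exponent in $\lambda_W$ form one of the sets
\[
\{(1,0),(1,1)\},\quad\{(1,1),(1,2)\},\quad\{(1,2)\},\quad\{(0,1)\},\quad\{(0,3)\}.
\]
For $\lambda_S$ we get a mirror image of one of them. The two lists are disjoint, so some such index survives in $\lambda_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zariski}]
Condition (G1) follows from $(*)$, so assume each edge has at most one pin. For trivalent $\Lambda$, condition (G3) excludes finitely many inputs at a conic vertex $v$, all algebraic over the coefficients of $f_v$. It also excludes at most one value of $\lambda_M$, lying in $k_0$. So (G3) follows from $(*)$ and Lemma~\ref{lm:trans}.

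For (G2), let $\varphi_1=0$ and suppose the local conditions have a solution. If $M$ has no pin, then $\varphi_0=3$. A quartic vertex with a pinned leg contradicts $(*)$. A conic vertex with two pinned legs has $(3,3)\in v_0^\vee\subseteq[2,3]^2$. The pins then fix $\ell_{v_0}$ without involving $\bar a_{33}$, while the discriminant of $g_{v_0}$ has degree two in $\bar a_{33}$. So it does not vanish.

Hence $M$ has a pin. By Lemma~\ref{lm:trans}, the pin is an odd segment ending at $v_0$. Then both legs are pinned, $v_0^\vee=\{(2,3),(3,2)\}$, and
\begin{equation}\label{eq:exc}
\lambda_W/\lambda_S=\bar a_{32}/\bar a_{23}.
\end{equation}
The coefficient $\bar a_{23}$ can enter the left side only through a touching point on $W$, and $\bar a_{32}$ only through one on $S$. Their cells are $\{(0,j),(1,j'),(2,3)\}$ and $\{(i,0),(i',1),(3,2)\}$. The other coefficients cancel only if $(0,j)=(i,0)$ and $(1,j')=(i',1)$. So $\Lambda$ is exceptional.

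Next let $\Lambda$ be $4$-valent. In the third case of \eqref{eq:three}, condition (G3) reads $b\beta\ne\pm a$ by \eqref{eq:third}, and follows from $(*)$. In the first two cases, $\delta^2=\alpha\beta$ turns \eqref{eq:first} and \eqref{eq:second} into
\[
(a+b\alpha+c\beta)^2=4bc\alpha\beta\qquad\text{and}\qquad(a+2c\alpha\beta)^2=4c^2\alpha^2\beta^2.
\]
Since $\bar a_{00}$ occurs in neither $\alpha$ nor $\beta$, we must be in the first case with $a=0$ and $b\alpha=c\beta$. After a half turn this is \eqref{eq:exc}, so $\Lambda$ is exceptional.

Finally, let $\Lambda$ be exceptional, and let $v$ be the vertex of $W,S$. Its pins give
\[
\lambda_W=-\bar a_{11}^2/4\bar a_{00}\bar a_{23},\qquad\lambda_S=-\bar a_{11}^2/4\bar a_{00}\bar a_{32},
\]
so \eqref{eq:exc} holds for every $f$. If $\Lambda$ is $4$-valent, all solutions of \eqref{eq:first} have $\delta^2=\alpha\beta$, and there is no lift.

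If $\Lambda$ is trivalent, any two lifts $\ell,\ell'$ share $\bar m$ and $\bar n$. Only the monomials $(2,3),(3,2),(3,3)$ dominate in the quadrant $v+\RR_{\ge0}^2$, so $\Sigma$ misses it. Thus $dxy$ is never a dominant term on $\Sigma$, and $\Sigma$ meets $\Lambda$ at most in the two touching points. There $\ell_P$ does not vanish identically on $f_P=0$. Hence $|\ell'/\ell-1|<1$ on $\Sigma$, and the binomial series gives a square root of $\ell'/\ell$ near $\Sigma$. The difference of the two theta characteristics lies in $T$ and has trivial cover over $\Sigma$. By (F3), $\ell=\ell'$.
\end{proof}

\begin{example}\label{ex}
Start with the tropical polynomial
\[
\max\{0,\ X+Y,\ 2X+2Y-1,\ 2X+3Y-3,\ 3X+2Y-3,\ 3X+3Y-7\},
\]
whose subdivision has six unimodular triangles. Add the other ten monomials with successively much smaller coefficients, so that the Newton polygon gains one lattice point at each step. The resulting curve $\Gamma$ is smooth.

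The tritangent with $v_0=(3,3)$ and $v_1=(5,5)$ is exceptional, with touching points $(-3,3)$ and $(3,-3)$. It has $\varphi_1=0$, and by \eqref{eq:exc} its local conditions are consistent for every $f$. So no $f$ satisfies \cite[Definition 2.9(iv)]{CLMR} for this $\Gamma$. The $4$-valent tritangent with vertex $(3,3)$ has three local factors equal to $1$, but it never lifts.
\end{example}

\end{document}
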